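\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\numberwithin{equation}{section}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Corollary}[equation]{Corollary}
\setlist[enumerate]{label=(\roman*),font=\normalfont}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\m}{\mathfrak m}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Uniqueness of $G$-structures]{On the uniqueness of $G$-structures on principal indecomposable $G_1$-modules}
\author{Claude}
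\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a semisimple, simply connected algebraic group in characteristic $p$, and let $Q_1(\lambda)$ be a principal indecomposable module for its first Frobenius kernel. For large $p$ this module extends to $G$ in exactly one way. It has been an open question whether an extension, when one exists, is always unique. We show that it is not. For $G={\rm Spin}_{2n+1}$ with $n\geq 3$ and $p=2$, we construct an $(n-2)$-parameter family of pairwise non-isomorphic $G$-structures on $Q_1(\omega_3+\dots+\omega_n)$. In particular the Humphreys--Verma Conjecture holds for these weights, although no tilting module provides the extension. We also show that the $G$-structure on $Q_1(0)$ found by Donkin and Geranios, in type $G_2$, belongs to a one-parameter family of pairwise non-isomorphic ones.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

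Throughout, $\F$ is an algebraically closed field of characteristic $p>0$, and $G$ is a semisimple, simply connected group over $\F$, with maximal torus $T$ and Frobenius kernels $G_r$. Each restricted weight $\lambda$ labels a simple $G_1$-module, whose injective hull is denoted $Q_1(\lambda)$. A \emph{$G$-structure} on $Q_1(\lambda)$ is a rational $G$-module that is isomorphic to $Q_1(\lambda)$ over $G_1$.

There are two basic problems about $G$-structures: existence and uniqueness. Existence is the subject of the Humphreys--Verma Conjecture \cite{HV}. For $p\geq 2h-2$, with $h$ the Coxeter number, Jantzen settled both: there is exactly one $G$-structure \cite[II.11.11]{J}. It is a tilting module. Bendel, Nakano, Pillen and Sobaje showed that for small $p$ there may be no tilting $G$-structure, first in type $G_2$ \cite{BNPS1} and then in many other types, including $B_n$ with $n\geq3$ and $p=2$ \cite{BNPS2}; see the survey \cite{BNPS3}. Donkin and Geranios \cite{DG} recently found the first $G$-structure that is not tilting. It is a structure on $Q_1(0)$ for $G_2$ with $p=2$, obtained by taking the kernel of an epimorphism $T(2,2)\to T(2,1)$ and factoring out a copy of $T(2,1)$. They do not consider uniqueness. That problem is discussed by Sobaje \cite[\S2.2]{So} and is posed again in \cite{TS}. As far as we know, no $Q_r(\lambda)$ was known to carry two different $G$-structures.

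The purpose of this paper is to show that uniqueness fails, and that it fails by arbitrarily many parameters. For $G={\rm Spin}_{2n+1}$, $n\geq3$, $p=2$ and $\lambda=\omega_3+\dots+\omega_n$, we produce pairwise non-isomorphic $G$-structures on $Q_1(\lambda)$ indexed by $\F^{n-2}$ (Theorem~\ref{thm:B}). This also gives non-tilting $G$-structures in every rank $n\geq3$. For $G_2$ we show that the module of \cite{DG} lies in a family of pairwise non-isomorphic $G$-structures indexed by $\F$ (Theorem~\ref{thm:G}). Both results pass to every $G_r$. All our examples are in characteristic $2$, and we do not claim that the families contain every $G$-structure.

The starting point is the idea of \cite{DG}: a $G$-structure is sought as the homology of a complex of tilting modules $E\to D\to E$. We fix the second map and let the first vary. To tell the resulting modules apart, we lift both maps to the Witt vectors and divide their composite by $2$. This device is borrowed from the Jantzen filtration and from Andersen's version of it for tilting modules \cite{A}. To construct the maps we use the Casimir operator of the affine Brauer category \cite{N,RS}, trace formulas of Perelomov--Popov type \cite{PP}, and arguments modelled on those for translation functors in \cite{BK,CR}. The facts needed about these operators are derived below.

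Section~\ref{sec:prel} fixes notation and transfers the problem from the spin group to the symplectic group. Section~\ref{sec:cas} concerns the Casimir operator, which is used in Section~\ref{sec:maps} to write down a supply of homomorphisms between tilting modules. From these we obtain a first $G$-structure in Section~\ref{sec:struct}, and the whole family in Section~\ref{sec:family}. Type $G_2$ is treated in Section~\ref{sec:G2}.

\section{Preliminaries}\label{sec:prel}

Our notation follows \cite{J}, except that $\Delta(\eta)$ and $\nabla(\eta)$ denote the Weyl and induced modules. We write $\chi(\eta)$ for their character, $s(\eta)$ for the sum of the $e(\nu)$ over the orbit $W\eta$, and $\St$ for the Steinberg module. A superscript $F$ denotes the Frobenius twist.

Let $\OO$ be the ring of Witt vectors of $\F$ and $K$ its field of fractions. We use freely the following facts from \cite[II.4, II.B, II.E]{J}. Over $\F$ or $\OO$ we have $\Ext^1(M,M')=0$ if $M$ has a Weyl filtration and $M'$ has a good filtration. The kernel of an epimorphism between modules with Weyl filtrations has a Weyl filtration. A Weyl filtration may be ordered so that larger weights occur lower down. Tensor products and summands of tilting modules are tilting. Tilting modules lift uniquely to $\OO$, and homomorphisms between them lift as well. For an endomorphism $a$ of $T(\eta)$, or of its lift, we write $|a|$ for the scalar by which $a$ acts on the highest weight space. Then $a-|a|$ is nilpotent modulo $p$.

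We also use the following facts from \cite[II.11.3--11.7]{J}. A finite dimensional injective $G_1T$-module is determined by its character. That character is $\ch\St$ times a combination of the $e(\nu)$ with non-negative coefficients. For $\lambda$ restricted, the injective hull $\widehat Q_1(\lambda+p\nu)$ has highest weight $2(p-1)\rho+w_0\lambda+p\nu$, and $\ch\widehat Q_1(\lambda)$ is $W$-invariant.

We begin with two general lemmas.

\begin{Lemma}\label{lem:lift}
Let $D$ and $E$ be indecomposable tilting modules over $\F$ such that the highest weight of $D$ is not a weight of $E$. Let $\pi:D\to E$ be an epimorphism with kernel $N$, and let $i,i':E\to N$ be embeddings. If $N/i(E)\cong N/i'(E)$, then there are automorphisms $\phi$ of $D$ and $u,u'$ of $E$ with
$$\phi i=i'u,\qquad \pi\phi=u'\pi.$$
\end{Lemma}

\begin{proof}
The module $N$ has a Weyl filtration, so $\Ext^1(N,E)=0$ and the isomorphism lifts to an endomorphism of $N$. This extends to an endomorphism $\phi$ of $D$, since $\Ext^1(E,D)=0$. As $\phi(N)\subseteq N$ and $\phi i(E)\subseteq i'(E)$, we obtain $u$ and $u'$. The highest weight space of $D$ survives in $N/i(E)$, so $|\phi|\neq0$. Hence $\phi$ is invertible, and so are $u$ and $u'$.
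\end{proof}

\begin{Lemma}\label{lem:res}
Let $C$ be $\OO$ or $\OO[[w]]$, with maximal ideal $\mathfrak n$. Let $q\in C[v]$ be monic with $q\equiv v^d$ modulo $\mathfrak n$. Let $g\in C[[v]]$ be congruent modulo $\mathfrak n$ to $v^e$ times a unit. Then there are elements $\varrho_r\in C$, for $r\geq0$, such that:
\begin{enumerate}
\item if $w$ is given a value in $p\OO$ for which $q$ has distinct roots in $p\OO$, then $\varrho_r$ becomes the sum of the residues of $v^rg/q$ at these roots;
\item $\varrho_r$ is a unit for $r=d-1-e$, and $\varrho_r\in\mathfrak n$ for $r>d-1-e$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\varrho_r$ be the coefficient of $v^{d-1}$ in the Weierstrass remainder of $v^rg$ on division by $q$. Then (i) is Lagrange interpolation, and (ii) follows on reducing modulo $\mathfrak n$.
\end{proof}

Until the end of Section~\ref{sec:family} we take $p=2$, $n\geq3$, $G={\rm Spin}_{2n+1}$ and $H={\rm Sp}_{2n}$. Weights of both groups are written in the usual coordinates $\ep_1,\dots,\ep_n$, with $\ep_{-a}=-\ep_a$. The symbols $\rho$, $\omega_j$ and $\St$ refer to $G$. We set
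$$\delta=(n-1,\dots,1,0),\quad \xi_a=\delta+\ep_a,\quad \xi=\xi_1,\quad \mu=\delta-\ep_1,\quad \lambda=\rho-\omega_1-\omega_2 .$$
Let $\sigma:G\to H$ be the special isogeny, which matches these coordinates. For an $H$-module $M$ over $\F$ put $M^\sharp=L(\omega_n)\otimes M^\sigma$.

\begin{Lemma}\label{lem:sharp}
The functor $M\mapsto M^\sharp$ is exact and fully faithful. It takes $L(\eta)$, $\nabla(\eta)$, $\Delta(\eta)$ and $T(\eta)$ to the corresponding $G$-modules of highest weight $\eta+\omega_n$. In particular $\Delta(\delta)^\sharp=\St$, and $\Delta(\delta)$ is simple.
\end{Lemma}

\begin{proof}
The spin module $L(\omega_n)$ is irreducible for $\ker\sigma$; see \cite[\S11]{St}. So the functor is fully faithful and preserves submodule lattices, and $L(\eta)^\sharp=L(\eta+\omega_n)$. By Weyl's formula $\nabla(\eta)^\sharp$ has character $\chi(\eta+\omega_n)$. Its socle is $L(\eta+\omega_n)$, so it is $\nabla(\eta+\omega_n)$. The other assertions follow by duality.
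\end{proof}

Modules for $H$ will mostly be lattices over $\OO$. A bar denotes reduction modulo $2$, and $\equiv$ denotes congruence modulo $2$. Let $V$ be the natural module and define the tilting lattice
$$E=\Delta(\delta)\otimes V.$$
Its Weyl factors are the $\Delta(\delta+\ep_a)$ with $a\neq-n$, each occurring once. We write $L$ for the simple $H$-module $L(\mu)$.

\begin{Lemma}\label{lem:inj}
The following hold.
\begin{enumerate}
\item $\bar E^\sharp$ is $\widehat Q_1(\rho-\omega_1)$ over $G_1T$. So $\bar E=T(\xi)$, and it has simple socle $L$.
\item Suppose that $M^\sharp$ is $G_1T$-injective with character $\ch\St\cdot(s(2\ep_1+\ep_2)+a\,s(\ep_1))$ for some $a$. Then $M^\sharp\cong\widehat Q_1(\lambda)\oplus(\bar E^\sharp)^k$ over $G_1T$, where $k=\dim\Hom_H(L,M)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) The module $\bar E^\sharp=\St\otimes L(\omega_1)$ is $G_1T$-injective with character $\ch\St\cdot s(\ep_1)$. The summand containing the highest weight is $\widehat Q_1(\rho-\omega_1)$, and by $W$-invariance it accounts for the whole character.

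(ii) The summand containing the highest weight is $\widehat Q_1(\lambda)$. By $W$-invariance a complement has character $k\ch\bar E^\sharp$ for some $k$, so it is $(\bar E^\sharp)^k$. The $G$-module $\Hom_{G_1}(L^\sharp,M^\sharp)$ then has dimension $k$ and no non-zero weight. Hence it equals $\Hom_H(L,M)$.
\end{proof}

It follows that $\cA=\End_H(E)$ is a local ring. It is commutative because $E_K$ is multiplicity free. Its maximal ideal $\m$ consists of the $a$ with $|a|\equiv0$.

\section{The Casimir operator}\label{sec:cas}

In this section we record the properties of a natural endomorphism of $M\otimes V$. Let $v_a$, for $a=\pm1,\dots,\pm n$, be the standard symplectic basis of $V$, with matrix units $e_{ab}$. The elements $f_{ab}=e_{ab}-{\rm sgn}(ab)e_{-b,-a}$ lie in the Lie algebra of $H$. For any $H$-module $M$ put
$$x=n+\sum_{a,b}f_{ab}\otimes e_{ba}\ \in\ \End_H(M\otimes V).$$
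This operator is natural in $M$, and is self-adjoint for the product of invariant forms on $M$ and $V$.

For $\eta$ dominant put $\ell_j=\eta_j+n+1-j$ and $\ell_{-j}=-\ell_j$. Comparing values of the Casimir element shows that $x$ acts on the summand $\Delta(\eta+\ep_a)_K$ of $\Delta(\eta)_K\otimes V$ by $\ell_a$. We write $\kappa$ for the projection of $M\otimes V$ onto the part where $x$ has odd eigenvalues. It is a polynomial in $x$ over $\OO$.

On $\Delta(\delta)\otimes V^{\otimes j}$ we have commuting operators $x_1,\dots,x_j$, where $x_r$ is $x$ for $M=\Delta(\delta)\otimes V^{\otimes(r-1)}$. Put
$$B=\{\pm1,\pm3,\dots,\pm(2n-1)\},\qquad w=x_1+1\in\m.$$
The eigenvalues of $x_1$ on $E$ are the elements of $B\setminus\{-1\}$, one for each Weyl factor.

Suppose that $M_K$ is multiplicity free and $\phi\in\End_H(M\otimes V)$. The partial trace $\tr_V\phi$ acts on the summand $\Delta(\eta)_K$ of $M_K$ by $\sum_a\phi_ad_a$. Here $\phi_a$ is the diagonal entry of $\phi$ at $\Delta(\eta+\ep_a)_K\subseteq\Delta(\eta)_K\otimes V$, and $d_a=\dim\chi(\eta+\ep_a)/\dim\chi(\eta)$. Weyl's dimension formula gives
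\begin{equation}\label{eq:dimH}
d_a=\Res_{u=\ell_a}\ \frac{2(u+1)}{2u+1}\prod_{c=\pm1,\dots,\pm n}\frac{u+1-\ell_c}{u-\ell_c},
\end{equation}
which is zero when $\eta+\ep_a$ is not dominant.

For $1\leq m\leq n$ let $J_m$ be the Levi subgroup with simple roots $\ep_j-\ep_{j+1}$, $j<m$, and let $V_m$ be the span of $v_1,\dots,v_m$. The weight spaces of $\Delta(\eta)$ in the coset $\eta+\mathbb Z\Phi(J_m)$ form the Weyl module $\Delta_m(\eta)$ of $J_m$ \cite[II.5.21]{J}. The subspace $\Delta_m(\eta)\otimes V_m$ is stable under $x$. Partial traces over $V_m$ are computed in the same way, with $1\leq a\leq m$ and
\begin{equation}\label{eq:dimJ}
d_a=\Res_{u=\ell_a}\ \prod_{c=1}^m\frac{u+1-\ell_c}{u-\ell_c}.
\end{equation}
We write $M^{(m)}$ for the sum of the weight spaces of $M$ in $\xi+\mathbb Z\Phi(J_m)$. Thus $E^{(m)}=\Delta_m(\delta)\otimes V_m$.

\begin{Lemma}\label{lem:levi}
The following hold.
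\begin{enumerate}
\item $\End_{J_m}(E^{(m)})$ is generated by $w$, and its reduction is $\End_{J_m}(\bar E^{(m)})=\F[w]/(w^m)$.
\item $\bar E^{(m)}$ is projective among the $J_m$-modules whose weights lie in $\xi-\mathbb N\Phi(J_m)^+$.
\item $(x+1)^{n-3}\kappa\neq0$ on $L\otimes V$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We apply Lemma~\ref{lem:res} with $v=u+1$.

(i) The module $E^{(m)}$ is tilting, with $m$ distinct Weyl factors, and $w$ is even on each. So the endomorphism ring has rank $m$, and $w^m\equiv0$. By \eqref{eq:dimJ} and Lemma~\ref{lem:res}, with $d=m$ and $e=0$, the partial trace of $w^{m-1}$ is a unit. Hence $w^{m-1}\not\equiv0$.

(ii) The reduction $S$ of $\Delta_m(\delta)$ is a Steinberg module for $J_m$, up to a character. We have $\Hom_{J_m}(\bar E^{(m)},M)=\Hom_{J_m}(S,\bar V_m^*\otimes M)$. A composition factor of $\bar V_m^*\otimes M$ in the block of $S$ has highest weight $\delta+2\nu$, with $\nu$ dominant for $J_m$ and $2\nu\leq\ep_1-\ep_m$. This forces $\nu=0$. As $S$ has no self-extensions, the functor is exact.

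(iii) For $\eta=\mu$ we have $(\ell_1,\dots,\ell_n)=(2n-2,2n-3,2n-5,\dots,1)$. So Lemma~\ref{lem:res} applies to \eqref{eq:dimJ} with $d=n-1$ and $e=1$. Thus the partial trace of $(x+1)^{n-3}\kappa$ on $\Delta_n(\mu)\otimes V_n$ is a unit. The same holds for the non-zero image of $\Delta_n(\mu)$ in $L$.
\end{proof}

Modulo $2$ the operator $x$ satisfies an equation of half the expected degree.

\begin{Lemma}\label{lem:pf}
For $\eta$ dominant we have $\prod_{j=1}^n(x-\ell_j)\equiv0$ on $\Delta(\eta)\otimes V$.
\end{Lemma}

\begin{proof}
We work over $\F$. Since $f_{a,-a}=2e_{a,-a}=0$, the operator $x$ involves only the subalgebra $\mathfrak s$ spanned by the Lie algebra of the torus and the short root vectors. This has type $D_n$. As an $H$-module, $\Delta(\eta)\otimes V$ is generated by $v_\eta\otimes V$, where $v_\eta$ is a highest weight vector. So it is enough to prove the identity on $Z(z)\otimes V$, where $Z(z)$ is the $\mathbb Z^n$-graded Verma module for $\mathfrak s$ with highest weight $z\in\F^n$, and $\ell_j=z_j+n+1-j$. The identity is polynomial in $z$, so we may take $z$ generic.

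The module $Z(z)\otimes V$ has a filtration with sections $Z(z\pm\ep_j)$, on which $x$ acts by $\ell_j$. The $\ell_j$ are distinct. The generalized $\ell_j$-eigenspace therefore has two sections, and $x-\ell_j$ induces a graded map $Z(z-\ep_j)\to Z(z+\ep_j)$. We must show that this map is zero.

The squares of the negative root vectors are central. So a Verma module is filtered by copies of the baby Verma module, with degrees shifted by elements of $2\mathbb Z\Phi(D_n)$. A generic baby Verma module has no singular vector below the top, since this is an open condition and it holds for the Steinberg module of $D_n$. Hence the singular vectors of a generic Verma module lie in degrees belonging to $2\mathbb Z\Phi(D_n)$. As $2\ep_j\notin2\mathbb Z\Phi(D_n)$, the map is zero.
\end{proof}

\section{Some homomorphisms between tilting modules}\label{sec:maps}

We now define a summand $P$ of $E\otimes V\otimes V$ and a sequence of maps $E\to P$, and we compute their composites with their adjoints.

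Let $E_b\subseteq E_K$ be the $b$-eigenspace of $x_1$. The numbers $\ell_a$ attached to $E_b$ are the elements of $B\setminus\{\pm b\}$, which are odd, together with $\pm(b+1)$. So $\kappa(E\otimes V)_K$ is the sum of the isotypic components of $(E\otimes V)_K$ with highest weights in $\delta+W(\ep_1+\ep_2)$. In particular it is stable under the flip $\tau$ of the two factors $V$.

On $V\otimes V$ the sum $\sum f_{ab}\otimes e_{ba}$ equals $\tau-e$, where $e$ factors through the trivial module. Hence $x_2=\tau x_1\tau+\tau-e$. The operator $e$ vanishes on $\kappa(E\otimes V)$, so there we have
\begin{equation}\label{eq:hecke}
x_2\tau=\tau x_1+1.
\end{equation}
Let $A=1-\tau$ and $R=A\kappa(E\otimes V)$. Let $P=(1-\kappa)(R\otimes V)$ be the part of $R\otimes V$ on which $x_3$ has even eigenvalues, and let $y$ be the restriction of $x_3$ to $P$. Thus $\bar y$ is nilpotent.

\begin{Lemma}\label{lem:P}
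The following hold.
\begin{enumerate}
\item $P$ is a summand of $E\otimes V\otimes V$, and it has a perfect invariant form for which $y$ is self-adjoint.
\item $\ch P=\chi(\delta)\cdot(s(2\ep_1+\ep_2)+(2n-2)s(\ep_1))$.
\item A Weyl factor of $P$ that is not a Weyl factor of $E$ has multiplicity one, and its highest weight lies in $\delta+W(2\ep_1+\ep_2)$.
\item $(P:\Delta(\xi_a))$ is $2n-3$ for $a=1,n$ and is $2n-4$ for $1<a<n$. Also $(P:\Delta(\mu))=2n-4$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) By \eqref{eq:hecke}, $z=x_1+x_2$ commutes with $\tau$ on $\kappa(E\otimes V)$, and $Ax_2A=(z-1)A$ there. As $z$ has even eigenvalues, $(z-1)^{-1}Ax_2$ is an idempotent with image $R$. So $R$ is a summand. Since $\Delta(\delta)$ and $V$ are simple modulo $2$, they have perfect invariant forms, and hence so does $\kappa(E\otimes V)$. The operator $A$ is self-adjoint and its image is a summand, so $(Au,Au')_R=(Au,u')$ defines a perfect form on $R$. Finally $P$ is an orthogonal summand of $R\otimes V$.

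(ii) By Brauer's formula, $\ch R=\chi(\delta)s(\ep_1+\ep_2)$. Its Weyl factors are the $\Delta(\delta+\nu)$ with $\nu\in W(\ep_1+\ep_2)$ and $\delta+\nu$ dominant, each occurring once. We have
$$s(\ep_1+\ep_2)s(\ep_1)=s(2\ep_1+\ep_2)+(2n-2)s(\ep_1)+3s(\ep_1+\ep_2+\ep_3).$$
The factors of $R\otimes V$ that lie in $P$ are those for which exactly one of $\ell_1,\dots,\ell_n$ is even. They come from the first two terms.

(iii), (iv) The Weyl factors of $P$ correspond to the pairs $(\nu,\ep_a)$, where $\nu$ is as above, $\ep_a$ or $-\ep_a$ is a term of $\nu$, and $\delta+\nu+\ep_a$ is dominant. This gives (iii). It also shows that $(P:\Delta(\delta+\ep_a))$ is the number of $c\neq\pm a$ with $\delta+\ep_a+\ep_c$ dominant, which gives (iv).
\end{proof}

For a map $f$ between lattices with perfect invariant forms, $f^*$ denotes the adjoint. The forms on $E$ and $P$ are both symmetric or both skew, and $a^*=a$ for $a\in\cA$. So $f^*g=g^*f$ for all $f,g:E\to P$.

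Let $\gamma:\OO\to V\otimes V$ be the invariant element given by the symplectic form. Comparing eigenvalues, we find $x_3(1\otimes\gamma)=-(x_2+1)(1\otimes\gamma)$ as maps $E\to E\otimes V\otimes V$. Put $\phi_r=A\kappa(x_2+1)^r\in\End_H(E\otimes V)$ and
$$c_r=(-1)^r(\phi_r\otimes1)(1\otimes\gamma):E\to P\qquad(r\geq0).$$
Then $c_r=y^rc_0$. By the definition of the form on $R$, we have $c_r^*c_s=\pm\tr_V\phi_{r+s}$.

\begin{Lemma}\label{lem:comp}
We have $c_r^*c_s=2b_{r+s}$ for certain $b_r\in\cA$. The element $b_{2n-5}$ is a unit, and $b_r\in\m$ for $r>2n-5$.
\end{Lemma}

\begin{proof}
By \eqref{eq:hecke}, the diagonal entry of $\tau$ at the summand where $(x_1,x_2)=(b,a)$, with $a$ odd, is $1/(a-b)$. So that of $\phi_r$ is $(a+1)^r(a-b-1)/(a-b)$. Let $p_B(u)=\prod_{c\in B}(u-c)$ and
$$q_b(u)=\frac{p_B(u)-p_B(b)}{u^2-b^2}\in\mathbb Z[u,b].$$
For $b\in B$ this is $\prod_{c\in B\setminus\{\pm b\}}(u-c)$. The product in \eqref{eq:dimH} for $E_b$ is
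$$\frac{q_b(u+1)}{q_b(u)}\cdot\frac{(u-b)(u+b+2)}{(u-b-1)(u+b+1)}.$$
Hence $\tr_V\phi_r$ acts on $E_b$ by
$$2\sum_{q_b(a)=0}\Res_{u=a}\ (u+1)^r\,\frac{(u+1)(u+b+2)}{q_b(u)}\cdot\frac{q_b(u+1)}{(2u+1)(u+b+1)}.$$
Substitute $u=v-1$ and $b=w-1$. The last fraction becomes a unit of $\OO[[v,w]]$, and $(u+1)(u+b+2)=v(v+w)$. Moreover $q_b(u)$ is monic in $v$ and is congruent to $v^{2n-2}$ modulo $(2,w)$. Lemma~\ref{lem:res}, with $d=2n-2$ and $e=2$, gives $\tr_V\phi_r=2\varrho_r(w)$, where $\varrho_r$ is a unit for $r=2n-5$ and a non-unit for larger $r$.
\end{proof}

\begin{Lemma}\label{lem:indep}
The following hold.
\begin{enumerate}
\item The restrictions of $\bar c_0,\dots,\bar c_{n-3}$ to $L$ are linearly independent.
\item The restrictions of $\bar c_0,\dots,\bar c_{n-2}$ to $\bar E^{(n)}$ are linearly independent over $\F[w]/(w^n)$.
\item For $r\geq n-1$ we have $c_r\equiv0$ on $\Delta(\xi)\subseteq E$.
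\end{enumerate}
\end{Lemma}

\begin{proof}
A combination $\sum\bar c_ra_r$, with $a_r\in\bar\cA$, vanishes on a subspace $M$ of $\bar E$ if and only if $\sum\bar\phi_r(a_r\otimes1)$ vanishes on $M\otimes\bar V$.

(i) As $\bar y$ is nilpotent, it is enough to show that $\bar\phi_{n-3}\neq0$ on $L\otimes\bar V$. By Lemma~\ref{lem:levi}(iii), this will follow if $A$ is injective on $\kappa(L\otimes\bar V)$. Let $u$ be an element of this space with $\tau u=u$. Since $x_1=1$ on $L$, equation \eqref{eq:hecke} gives $x_2u=u+u=0$. But $x_2$ is invertible on this space, so $u=0$.

(ii) Let $\theta_r$ be the partial trace of $\phi_r$ on $E^{(n)}\otimes V_n$. We calculate as in Lemma~\ref{lem:comp}, using \eqref{eq:dimJ}. For $b>0$, the map $\theta_r$ acts on the $b$-eigenspace by the sum of the residues of
$$(u+1)^rq_b^+(u+1)/q_b^+(u),\qquad\text{where } q_b^+(u)=\prod_{c\in B,\ 0<c\neq b}(u-c).$$
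As before, $q_b^+$ is the specialization of a polynomial in $u$ and $b$. By Lemma~\ref{lem:res}, with $d=n-1$ and $e=0$, the map $\theta_r$ is a unit for $r=n-2$ and a non-unit for larger $r$. So the matrix $(\theta_{r+s})_{0\leq r,s\leq n-2}$ is invertible. Suppose that $\sum\bar c_ra_r$ vanishes on $\bar E^{(n)}$, where the $a_r$ are polynomials in $w$. Multiplying by $(x_2+1)^s$ and taking partial traces gives $\sum_r\bar\theta_{r+s}a_r=0$ for all $s$. Hence each $a_r$ is zero on $\bar E^{(n)}$.

(iii) For $\eta=\xi$, exactly one of $\ell_1,\dots,\ell_n$ is even. So Lemma~\ref{lem:pf} gives $\kappa(x_2+1)^{n-1}\equiv0$ on $\Delta(\xi)\otimes V$.
\end{proof}

\section{A $G$-structure on $Q_1(\lambda)$}\label{sec:struct}

In this section we remove the copies of $E$ that split off from $P$, and arrive at a complex of the kind used in \cite{DG}.

\begin{Proposition}\label{prop:D}
There is an orthogonal decomposition $P=D\oplus E^{2n-6}$, and there are maps $i,t:E\to D$ and $y':D\to D$, such that:
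\begin{enumerate}
\item $i^*i$, $i^*t$ and $t^*t$ lie in $2\cA$, the element $i^*t/2$ is a unit, and $t^*t/2\in\m$;
\item $\bar i$ is injective, and the restrictions of $\bar i,\bar t$ to $\bar E^{(n)}$ are linearly independent over $\F[w]/(w^n)$;
\item $t\equiv y'i+ia$ for some $a\in\m$, and $y'\equiv0$ on the highest weight space of $D$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $n-1\leq r\leq2n-5$. By Lemma~\ref{lem:indep}(iii), the restriction of $c_r$ to $\Delta(\xi)$ is divisible by $2$. Since $E/\Delta(\xi)$ has a Weyl filtration, there is $f_r:E\to P$ with $2f_r=c_r$ on $\Delta(\xi)$. Then $|c_s^*f_r|=|b_{r+s}|$ for all $s$. Consider
$$Z=(c_0,\dots,c_{n-4},f_{n-1},\dots,f_{2n-5}):E^{2n-6}\to P.$$
(If $n=3$ then $Z=0$.) In blocks of size $n-3$ over $\cA$ we have
$$Z^*Z=\begin{pmatrix}2A_1&A_2\\A_2^{\rm t}&A_3\end{pmatrix}.$$
By Lemma~\ref{lem:comp}, the matrix $A_2$ is anti-triangular modulo $\m$, with units on the anti-diagonal. So $Z^*Z$ is invertible, and the lower right block of its inverse is divisible by $2$. Let $D=\ker Z^*$, with orthogonal projection ${\rm pr}=1-Z(Z^*Z)^{-1}Z^*$. Put
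$$i={\rm pr}\,c_{n-3},\qquad t={\rm pr}\,c_{n-2},\qquad y'={\rm pr}\,y|_D.$$

Let $s,s'\in\{n-3,n-2\}$. By Lemma~\ref{lem:comp}, the column $Z^*c_s$ has its first $n-3$ entries in $2\cA$ and its remaining entries in $\m$. It follows that
$$({\rm pr}\,c_s)^*({\rm pr}\,c_{s'})\in2b_{s+s'}+2\m,\qquad {\rm pr}\,c_s\equiv c_s-\sum_{j\leq n-4}c_ja_{js}\quad\text{with }a_{js}\in\m.$$
The first relation gives (i). The second gives (ii), by Lemma~\ref{lem:indep}, since $\bar E$ has simple socle $L$. For (iii), apply ${\rm pr}\,y$ to the second relation with $s=n-3$, and use ${\rm pr}\,c_j=0$ for $j\leq n-4$. The highest weight space of $P$ lies in $D$, and $y$ is even on it.
\end{proof}

By Lemma~\ref{lem:P} we have
\begin{equation}\label{eq:multD}
\begin{gathered}
\ch D=\chi(\delta)\cdot(s(2\ep_1+\ep_2)+4s(\ep_1)),\\
(D:\Delta(\mu))=2,\qquad \sum_{a=1}^n(D:\Delta(\xi_a))=2n+2.
\end{gathered}
\end{equation}

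\begin{Lemma}\label{lem:rad}
For every $f:E\to D$ we have $f^*i\equiv f^*t\equiv0$ on $E^{(n-2)}$.
\end{Lemma}

\begin{proof}
The restrictions to $E^{(n)}$ of the maps $E\to D$ form an $\OO$-module of rank $2n+2$, by \eqref{eq:multD}. So the restrictions to $\bar E^{(n)}$ of the maps $\bar E\to\bar D$ form a module over $\F[w]/(w^n)$ of dimension at most $2n+2$. The submodule generated by $\bar i$ and $\bar t$ has dimension $2n$, by Proposition~\ref{prop:D}(ii). Hence $\bar fw^2$ lies in this submodule. By Proposition~\ref{prop:D}(i), $i^*fw^2\equiv t^*fw^2\equiv0$ on $E^{(n)}$. So the images of $f^*i=i^*f$ and $f^*t=t^*f$ in $\F[w]/(w^n)$ are multiples of $w^{n-2}$, and they vanish on $\bar E^{(n-2)}$.
\end{proof}

Let $\pi:\bar D\to\bar E$ be the reduction of $i^*$, and let $N=\ker\pi$. The map $\pi$ is surjective because $\bar i$ is injective. The images of $\bar i$ and $\bar t$ lie in $N$.

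\begin{Proposition}\label{prop:HV}
The following hold.
\begin{enumerate}
\item For every embedding $i':\bar E\to N$, the module $(N/i'(\bar E))^\sharp$ is a $G$-structure on $Q_1(\lambda)$.
\item $\bar D^\sharp=T(\rho+\omega_1+\omega_2)$, and over $G_1$ it is $Q_1(\lambda)\oplus Q_1(\rho-\omega_1)^2$.
\item $\bar t(L)=0$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(i) The module $\bar D^\sharp$ is a summand of $\St\otimes L(\omega_1)^{\otimes3}$, so it is $G_1T$-injective. By Lemma~\ref{lem:inj}(ii) it is $\widehat Q_1(\lambda)\oplus(\bar E^\sharp)^k$, where
$$k=\dim\Hom_H(L,\bar D)\leq(D:\Delta(\mu))=2.$$
The maps $\pi^\sharp$ and $i'^\sharp$ split over $G_1T$. So $k=2$, and $(N/i'(\bar E))^\sharp\cong\widehat Q_1(\lambda)$. In particular $\Hom_H(L,N)$ is spanned by $\bar i|_L$.

(ii) Considering characters as in Lemma~\ref{lem:inj}, we see that $\bar D$ is the direct sum of $T(\delta+2\ep_1+\ep_2)$ and some copies of $\bar E$. Suppose that $f:\bar E\to\bar D$ and $g:\bar D\to\bar E$ satisfy $gf=1$. By Lemma~\ref{lem:rad}, $\pi f$ is not invertible, so it kills $L$. Hence $f|_L$ is a non-zero multiple of $\bar i|_L$. Then $g\bar i$ is non-zero on $L$, so it is invertible, contrary to Lemma~\ref{lem:rad}. Thus $\bar D$ is indecomposable.

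(iii) By (ii) and Proposition~\ref{prop:D}(iii), the map $\bar y'$ is nilpotent and $\bar t|_L=\bar y'\bar i|_L$. This element of $\Hom_H(L,N)$ is a multiple of $\bar i|_L$, so it is zero.
\end{proof}

\section{A family of $G$-structures}\label{sec:family}

We now deform $\bar i$ in the direction of $\bar t$. The resulting modules will be distinguished by a pairing with values in
$$\Lambda=\F[w]/(w^m),\qquad m=n-2.$$
Let $\cR$ be the set of $f\in\Hom_H(E,D)$ such that $g^*f\equiv0$ on $E^{(m)}$ for all $g:E\to D$. It is stable under $\End_H(D)$ and $\cA$. It contains $2\Hom_H(E,D)$ and, by Lemma~\ref{lem:rad}, it contains $i$ and $t$.

For $f,g\in\cR$, let $\langle f,g\rangle\in\Lambda$ be the reduction of $\frac12g^*f|_{E^{(m)}}$; see Lemma~\ref{lem:levi}(i). This pairing is symmetric and $\cA$-bilinear. It depends only on $\bar f$ and $\bar g$, and it satisfies $\langle\phi f,g\rangle=\langle f,\phi^*g\rangle$ for $\phi\in\End_H(D)$. We write $f\sim f'$ if $\langle f-f',\cR\rangle=0$. This relation is preserved by $\End_H(D)$ and by $\cA$.

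Let $D'$ be the intersection of $D$ with the sum of those isotypic components of $D_K$ whose highest weights are not $\leq\xi$. The quotient $Y=D/D'$ has a Weyl filtration with highest weights $\leq\xi$. Let $q:D\to Y$ be the projection.

\begin{Lemma}\label{lem:Y}
For $f\in\cR$ we have $qf\equiv0$ on $E^{(m)}$.
\end{Lemma}

\begin{proof}
We work over $\F$ and omit the bars. A dominant weight of the form $\delta+2\ep_j-\ep_k$ has $j=1$, so it is not $\leq\xi$. By Lemma~\ref{lem:P}(iii), the Weyl factors of $Y$ with highest weight in $\xi+\mathbb Z\Phi(J_m)$ are therefore among $\Delta(\xi_1),\dots,\Delta(\xi_m)$. So $Y$ has a Weyl filtration beginning $0=Y_0\subseteq\dots\subseteq Y_m$, in which $Y_a/Y_{a-1}$ is a direct sum of copies of $\Delta(\xi_a)$ and $Y^{(m)}\subseteq Y_m$. Let $0=X_0\subset\dots\subset X_m$ be the corresponding submodules of $E$. Then $X_a/X_{a-1}=\Delta(\xi_a)$ and $wX_a\subseteq X_{a-1}$.

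Suppose that $qf(E^{(m)})\neq0$, and take $a$ minimal with $qf(E^{(m)})\subseteq Y_a$. There is a map $g:Y_a\to X_a/X_{a-1}$ such that $gqf$ is non-zero on $E^{(m)}$. By Lemma~\ref{lem:levi}(ii), $gqf|_{E^{(m)}}$ lifts to an endomorphism $z\in\Lambda$ of $E^{(m)}$, whose image lies in $X_a$ but not in $X_{a-1}$. Thus $z$ is not a multiple of $w^{m-a+1}$, and so $w^{a-1}z\neq0$.

Now $w^{a-1}$ induces a map $X_a/X_{a-1}\to E$. Its composite with $g$ extends to a map $g':Y\to E$, because $Y/Y_a$ has a Weyl filtration. On $E^{(m)}$ we have $g'qf=w^{a-1}z\neq0$. Since $g'q:D\to E$ lifts to $\OO$, this contradicts $f\in\cR$.
\end{proof}

\begin{Lemma}\label{lem:comm}
For $\phi,\phi'\in\End_H(D)$ and $f\in\cR$ we have $\phi f\sim\phi^*f$ and $\phi\phi'f\sim\phi'\phi f$.
\end{Lemma}

\begin{proof}
Let $\psi$ be $\phi-\phi^*$ or $\phi\phi'-\phi'\phi$. By Lemma~\ref{lem:P}(iii), the constituents of $D'_K$ have multiplicity one in $D_K$. So $\psi$ vanishes on $D'$, and its image is orthogonal to $D'$. Identifying $D$ and $E$ with their duals, we may write $\psi=q^*\psi_0q$ with $\psi_0:Y\to Y^*$. For $g\in\cR$ we get
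$$g^*\psi f=(qg)^*\psi_0(qf).$$
By Lemma~\ref{lem:Y}, $qf$ and $qg$ are divisible by $2$ on $E^{(m)}$. Since $-1\in W$, the map $qg$ is also divisible by $2$ on the opposite weight spaces. Hence $(qg)^*$ is divisible by $2$ on $(Y^*)^{(m)}$. So $g^*\psi f$ is divisible by $4$ on $E^{(m)}$, and $\langle\psi f,g\rangle=0$.
\end{proof}

For $f\in\F[w]$, the map $\bar i+\bar tf:\bar E\to N$ agrees with $\bar i$ on $L$, by Proposition~\ref{prop:HV}(iii). So it is injective. We define
$$Q_f=\bigl(N/(\bar i+\bar tf)(\bar E)\bigr)^\sharp.$$

\begin{Theorem}\label{thm:B}
Let $G={\rm Spin}_{2n+1}$, with $n\geq3$, in characteristic $2$. As $f$ runs over the polynomials in $\F[w]$ of degree less than $n-2$, the modules $Q_f$ are pairwise non-isomorphic $G$-structures on $Q_1(\omega_3+\dots+\omega_n)$. None of them is a tilting module.
\end{Theorem}

\begin{proof}
By Proposition~\ref{prop:HV}, each $Q_f$ is a $G$-structure. It has the same highest weight as $T(\rho+\omega_1+\omega_2)$ and smaller dimension, so it is not tilting.

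Suppose that $Q_f\cong Q_g$, and lift $f$ and $g$ to $\OO[w]$. By Lemmas~\ref{lem:sharp} and~\ref{lem:lift}, there are an automorphism $\phi$ of $D$ and units $u,u'\in\cA$ with
$$\phi(i+tf)\equiv(i+tg)u,\qquad i^*\phi\equiv u'i^*.$$
The second congruence says that $\phi^*i\equiv iu'$. So $\phi i\sim iu'$, by Lemma~\ref{lem:comm}. That lemma and Proposition~\ref{prop:D}(iii) then give
$$\phi t\sim\phi y'i+\phi ia\sim y'\phi i+\phi ia\sim(y'i+ia)u'\sim tu'.$$
Hence the first congruence yields
$$i(u'-u)+t(fu'-gu)\sim0.$$
By Proposition~\ref{prop:D}(i), $\langle i,t\rangle$ is a unit of $\Lambda$ and $\langle t,t\rangle$ is not. So the Gram matrix of $i,t$ is invertible over $\Lambda$. Therefore $u=u'$ and $fu'=gu$ in $\Lambda$, and so $f=g$.
\end{proof}

\section{The group of type $G_2$}\label{sec:G2}

In this section $G$ has type $G_2$ and $p=2$. Modules are over $\F$, and a tilde denotes a lift to $\OO$. The simple roots are $\alpha$ (short) and $\beta$, and $(a,b)$ stands for $a\omega_\alpha+b\omega_\beta$. We now put
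$$E=T(2,1),\qquad D=T(2,2),\qquad L=L(0,1),\qquad U=T(1,0).$$
We recall from \cite[Lemmas 2.3 and 2.5, Proposition 6.7]{DG} that $E=\St\otimes L(1,0)$, that $E|_{G_1}=Q_1(0,1)$, and that $D|_{G_1}=Q_1(0)\oplus Q_1(0,1)^2$, of dimension $48\cdot64$. Also $L=\nabla(0,1)$, and $U$ is uniserial with factors $\F,L(1,0),\F$. Let $j:\F\to U$ be the inclusion of the socle and $q:U\to\F$ the projection onto the head.

The next statement is the one behind \cite[Theorem 7.4]{DG}. It also follows from our construction.

\begin{Lemma}\label{lem:DG}
There are an epimorphism $\pi:D\to E$ and an embedding $i:E\to\ker\pi$.
\end{Lemma}

\begin{proof}
The module $L(1,0)$ embeds $G$ in ${\rm Sp}_6$, with $\ep_1,\ep_2,\ep_3$ restricting to $2\alpha+\beta,\alpha+\beta,\alpha$. For $n=3$, the character $\chi(\delta)$ is the product of $e(\nu/2)+e(-\nu/2)$ over the six roots $\nu=\ep_a\pm\ep_b$, $a<b$. These restrict to the six positive roots of $G$. So $\Delta(\delta)$ restricts to $\St$, and the module $\bar E$ of Section~\ref{sec:struct} restricts to $E$.

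The module $\bar D$ restricts to a summand of $\St\otimes L(1,0)^{\otimes3}$. This is a summand of $E^{\otimes3}$, because $\St$ is a summand of $\St^{\otimes3}$, and so it is tilting. The restriction of $\bar D$ has highest weight $(2,2)$ and dimension $48\cdot64$, so it is $D$. Now restrict the maps $\bar i$ and $\pi$.
\end{proof}

Fix any such $i$ and $\pi$, and let $N=\ker\pi$. No composite $E\to D\to E$ is invertible. So for $f:E\to D$ and $g:D\to E$ we may define $[f,g]\in\F$ to be the reduction of $|\tilde g\tilde f|/2$, and this does not depend on the lifts. The bracket is bilinear. For $\phi\in\End_G(D)$ and $u\in\End_G(E)$ it satisfies
$$[\phi f,g]=[f,g\phi],\qquad [fu,g]=[f,ug]=|u|\,[f,g].$$

We have $\St\otimes U^F=T(3,1)$, with Weyl factors $\Delta(3,1)$ and $\St$. Let $j_0:\St\to T(3,1)$ and $q_0:T(3,1)\to\St$ be the maps induced by $j$ and $q$.

\begin{Lemma}\label{lem:sum}
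The scalar $\tilde q_0\tilde j_0$ is $2$ times a unit.
\end{Lemma}

\begin{proof}
Call this scalar $z$. Over $\OO$ we have $\ker\tilde q_0=\Delta(3,1)$ and $\operatorname{coker}\tilde j_0=\nabla(3,1)$. So the natural map $\Delta(3,1)\to\nabla(3,1)$ has cokernel $\St/z\St$. Hence the sum of the characters of the terms of the Jantzen filtration of $\Delta(3,1)$ is $v_2(z)\chi(1,1)$. By \cite[II.8.19]{J}, it also equals
$$\sum_{\nu\in\Phi^+}\ \sum_{0<k<\langle(4,2),\nu^\vee\rangle}v_2(k)\,\chi(s_{\nu,k}\cdot(3,1)).$$
The non-zero terms are the following multiples of $\chi(1,1)$:
$$\begin{array}{c|cc|cc|cc}
\nu&\alpha+\beta&\alpha+\beta&2\alpha+\beta&2\alpha+\beta&3\alpha+\beta&3\alpha+\beta\\
k&4&6&2&12&2&4\\\hline
&2&-1&-1&2&1&-2
\end{array}$$
So $v_2(z)=1$.
\end{proof}

\begin{Proposition}\label{prop:t}
There is a homomorphism $t:E\to N$ with $t(L)=0$ and $[t,\pi]\neq0$.
\end{Proposition}

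\begin{proof}
Write $\Hom_{G_1}(E,D)=X^F$. As $E=\St\otimes L(1,0)$, the module $\St\otimes X^F$ embeds in $L(1,0)\otimes D$. So each dominant weight $\nu$ of $X$ satisfies $2\nu\leq(2,1)$, and the composition factors of $X$ are among $\F$, $L(1,0)$ and $L$.

The functor $\Ext^1_G(U,-)$ vanishes on $\F$ and $L$, which are induced modules. It vanishes on $L(1,0)$ because $q$ factors through $\nabla(1,0)$. Now $\pi$ induces a surjection $X^F\to\End_{G_1}(E)$. So the map $U^F\to\F\cdot{\rm id}_E$ given by $q$ lifts to $X^F$. In other words, there is a $G$-map $\psi:E\otimes U^F\to D$ with $\pi\psi=1\otimes q$. Put $t=\psi(1\otimes j)$. Then $\pi t=0$, since $qj=0$.

The $G$-module $\Hom_{G_1}(L,D)$ has dimension $2$, so it is trivial. The map $U^F\to\Hom_{G_1}(L,D)$ induced by $\psi$ therefore kills the socle. Hence $t(L)=0$.

By separating the Steinberg block, we see that $E$ is a summand of $\St\otimes U$. Let $\iota$ and $\varpi$ be the inclusion and the projection. Identify $\St\otimes U\otimes U^F$ with the tilting module $T(3,1)\otimes U$, and put
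$$j'=(j_0\otimes1)\iota,\qquad q'=\varpi(q_0\otimes1),\qquad \psi'=\psi(\varpi\otimes1).$$
Then $t=\psi'j'$ and $\pi\psi'=q'$. Lift $j'$ and $q'$ by the same formulas, and take $\tilde t=\tilde\psi'\tilde j'$. We have $\tilde\pi\tilde\psi'=\tilde q'+2g$ for some map $g$, and so
$$\tilde\pi\tilde t=(\tilde q_0\tilde j_0)\,\tilde\varpi\tilde\iota+2g\tilde j'.$$
The map $j'$ does not split, for otherwise applying $\Hom_{G_1}(L,-)$ would give a splitting of $j$. So $|g\tilde j'|$ is even. Since $|\tilde\varpi\tilde\iota|$ is a unit, Lemma~\ref{lem:sum} gives $[t,\pi]\neq0$.
\end{proof}

\begin{Theorem}\label{thm:G}
Let $G$ be of type $G_2$ in characteristic $2$. The modules $N/(i+ct)(E)$, for $c\in\F$, are pairwise non-isomorphic $G$-structures on $Q_1(0)$. For $c=0$ this is the module of Donkin and Geranios.
\end{Theorem}

\begin{proof}
The map $i_c=i+ct$ agrees with $i$ on the socle $L$, so it is injective. Both $i_c$ and $\pi$ split over $G_1$, so $N/i_c(E)$ restricts to $Q_1(0)$.

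Suppose that $N/i_c(E)\cong N/i_{c'}(E)$. By Lemma~\ref{lem:lift}, we have $\phi i_c=i_{c'}u$ and $\pi\phi=u'\pi$, and we may scale so that $|\phi|=1$. Then $\phi$ is unipotent. Restricting the first equation to $L$ shows that $|u|$ is an eigenvalue of $\phi$, so $|u|=1$. Composing the second with the projection of $E$ onto its head shows likewise that $|u'|=1$. Therefore
$$[i_c,\pi]=[i_c,\pi\phi]=[\phi i_c,\pi]=[i_{c'},\pi].$$
Thus $(c-c')[t,\pi]=0$, and so $c=c'$ by Proposition~\ref{prop:t}.
\end{proof}

Finally we pass to the higher Frobenius kernels.

\begin{Corollary}
Let $p=2$ and $r\geq1$. Let $(G,\lambda)$ be $({\rm Spin}_{2n+1},\,\omega_3+\dots+\omega_n)$ with $n\geq3$, or $(G_2,0)$. Then $Q_r((2^{r-1}-1)\rho+2^{r-1}\lambda)$ has a family of pairwise non-isomorphic $G$-structures, indexed by $\F^{n-2}$ in the first case and by $\F$ in the second.
\end{Corollary}

\begin{proof}
If $M$ is a $G$-structure on $Q_1(\lambda)$, then $\St_{r-1}\otimes M^{F^{r-1}}$ is a $G$-structure on the stated module \cite[II.11.16]{J}. We recover $M$ from it by applying $\Hom_{G_{r-1}}(\St_{r-1},-)$ and untwisting. Now apply Theorems~\ref{thm:B} and~\ref{thm:G}.
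\end{proof}

\end{document}
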